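\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EG}{\mathbb{E}_{\cF}G}
\newcommand{\BG}{\mathbb{B}_{\cF}G}
\newcommand{\bs}{\backslash}
\newcommand{\inv}{^{-1}}
\newcommand{\x}{\times}

\title{Classifying proper actions of any Lie group\\ without extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $G$ a compact Lie group, Palais (1960) and Bredon (1972) classified the
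$G$-spaces over a given orbit space by stratified-homotopy classes of maps.
By means of equivariant ANR theory, Khan (2019) extended this to proper actions
of any Lie group, with any set of orbit types, over any metrizable space.
We give a short proof of his theorem, for the same classifying space.
Namely, the classifying maps and the homotopies between them are written down
by formulas, and the covering homotopy theorem is proved from scratch.
The only result quoted from the theory of transformation groups is Palais'
slice theorem.
\end{abstract}

\section*{Introduction}

Let $G$ be a Lie group, and write $I:=[0,1]$.
Groups act continuously on the right, and maps are continuous.
A \emph{$G$-space over $B$} is a $G$-space $X$ together with an open surjective
map $p\colon X\to B$ whose fibers are the orbits; thus $B=X/G$.
An \emph{isomorphism} of these is a $G$-homeomorphism over the identity of $B$.
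For $A\subseteq B$ put $X|A:=p\inv A$, which is a $G$-space over $A$.
A $G$-map $\phi$ is \emph{isovariant} if it preserves isotropy groups:
$G_{\phi(x)}=G_x$ for all $x$.

The classification of such spaces began with free actions, in the work of
Milnor \cite{Milnor} and Dold \cite{Dold}.
Palais \cite{Palais60} and Bredon \cite[II:9.7]{Bredon} treated compact $G$,
finitely many orbit types, and finite-dimensional $B$.
For compact groups the theory was carried further by Ageev \cite{Ageev} and by
Ageev--Repov\v{s} \cite{AR}.
Khan \cite[Theorem~4.7]{Khan} dispensed with all three restrictions.
His result is our Theorem~\ref{thm:main}: over a stratified metrizable space
$B$, the metrizable proper $G$-spaces correspond bijectively to the
stratified-homotopy classes of maps from $B$ to the orbit space of a certain
join $\EG$.

Khan's proof, which is the only earlier one we know in this generality, first
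shows that $\EG$ is an isovariant absolute extensor \cite[3.19--3.28]{Khan}.
This step draws on equivariant embeddings in normed spaces, an equivariant
Dugundji theorem, the Abels--Antonyan induction theorem, and Banakh's theorem
on joins of ANRs.
The proof also quotes the existence of invariant metrics, the countability of
the set of conjugacy classes of compact subgroups, and the covering homotopy
theorem for compact groups.

We use none of these.
The classification needs only two instances of the extensor property: that an
isovariant map $X\to\EG$ exists (\ref{thm:exist}), and that any two are
isovariantly homotopic (\ref{thm:homotopy}).
Both can be had by formulas, because an isovariant map into a join stays
isovariant when further equivariant coordinates are switched on.
The covering homotopy theorem (\ref{thm:product}) is then proved for all Lie
groups at once.
One description of the neighborhoods of a point (\ref{lem:base}) supplies the
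point-set topology throughout: it recognizes isomorphisms, shows that pullbacks
are metrizable, and gives continuity at fixed points.

The devices are classical, and we credit each where it is used.
In particular, the homotopy is the even--odd trick of bundle theory, and the
induction in \ref{thm:product} is that of Palais and Bredon.
Our contribution is to show that they suffice for the whole theorem.
Besides the slice theorem, we quote two facts of general topology.
Metrizable spaces are paracompact, and a regular Hausdorff space is metrizable
if and only if it has a base that is a countable union of discrete families
(Stone, Bing; see \cite[\S4.4]{Engelking}).

The paper \cite{Khan} also has a pullback theorem for general topological
groups, on which the classification does not depend.
In the appendix we show that it needs an additional hypothesis, and we prove a
corrected form.

\section{Preliminaries}

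The \textbf{size} of a compact Lie group $H$ is the pair
$|H|:=(\dim H,\ \#\pi_0H)$.
Sizes are well-ordered lexicographically, and conjugate subgroups have the same
size.
For a closed subgroup $K$ of $H$,
\begin{equation}\label{eq:size}
|K|\leqslant|H|,\quad\text{with equality only if }K=H.
\end{equation}
Indeed, if the dimensions agree then $K$ is a union of components of $H$.

\begin{defn}[Palais]
A $G$-space is \textbf{proper} if it is Tikhonov and every point has a
neighborhood $N$ with this property: every point has a neighborhood $N'$ such
that $\{g\in G \mid Ng\cap N'\neq\emptyset\}$ has compact closure.
\end{defn}

A Tikhonov $G$-space is proper if $G$ is compact.
It is also proper if it has a $G$-map to a proper $G$-space, as one sees by
taking preimages of $N$ and $N'$.

\begin{defn}
A \textbf{chart} of a $G$-space $X$ over $B$ is a $G$-map
$r\colon X|U\to H\bs G$, with $U$ open in $B$ and $H$ a compact subgroup of $G$.
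It is \textbf{exact} at $x\in X|U$ if $G_{r(x)}=G_x$.
\end{defn}

We quote the slice theorem in the following form
\cite[1.1.4, \S2.3]{Palais61}.

\begin{thm}[Palais]\label{thm:slice}
In a proper $G$-space, each isotropy group $G_x$ is compact, and there is a
chart $r\colon X|U\to G_x\bs G$ that sends $x$ to the trivial coset.
In particular, $r$ is exact at $x$.
\end{thm}

\begin{lem}\label{lem:base}
Let $r$ be a chart that is exact at $x$.
Then the sets $p\inv V\cap r\inv O$, for open $V\ni p(x)$ and open
$O\ni r(x)$, form a neighborhood base at $x$.
\end{lem}

\begin{proof}
Let $N$ be a neighborhood of $x$.
As $G_x$ is compact and fixes $x$, there are an open $W\ni x$ and a symmetric
open neighborhood $Q$ of $1\in G$ with $WQG_xQ\subseteq N$.
Take the open sets $O:=r(x)Q$ and $V:=p(W\cap r\inv O)$.
Any $y\in p\inv V\cap r\inv O$ can be written as $y=wg$, where $w\in W$,
$r(w)=r(x)q$ and $r(y)=r(x)q'$ for some $q,q'\in Q$.
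Then $r(x)qg=r(x)q'$, so $g\in QG_{r(x)}Q=QG_xQ$.
Hence $y\in N$.
\end{proof}

This gives a well-known criterion; compare \cite[2.5]{KhanIII}.

\begin{cor}\label{cor:iso}
Let $X$ and $Y$ be $G$-spaces over $B$, with $Y$ proper.
Every isovariant map $\phi\colon X\to Y$ over the identity of $B$ is an
isomorphism.
\end{cor}

\begin{proof}
The map $\phi$ is bijective on each orbit, hence bijective.
Given $x$, choose a chart $r$ exact at $\phi(x)$.
Then $r\phi$ is exact at $x$, and $\phi$ carries the base \ref{lem:base} at $x$
onto the base \ref{lem:base} at $\phi(x)$.
\end{proof}

From now on, $\cF$ is a set of compact subgroups of $G$.

\begin{defn}[Milnor, Khan]\label{defn:join}
An \textbf{array} has a row for each $H\in\cF$ and a column for each integer
$n\geqslant1$.
In position $(H,n)$ it has a \textbf{weight} $a_{H,n}\geqslant0$ and, if this is
positive, a \textbf{label} $z_{H,n}\in H\bs G$.
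Each row has only finitely many positive weights, and their sum $s_H$ is at
most $1$.
The arrays carry the coarsest topology in which all $a_{H,n}$ and $s_H$ are
continuous and each $z_{H,n}$ is continuous on $\{a_{H,n}>0\}$.
The group $G$ acts on the labels.
So the isotropy group of a row is the intersection of those of its labels.

Let $\EG$ be the subspace of the arrays $e$ that have a nonzero row with
isotropy group $G_e$.
Write $\pi\colon\EG\to\BG$ for its orbit map.
\end{defn}

This is the unrestricted isovariant join of \cite[3.7, 3.18]{Khan}, written in
coordinates.
Indeed, the coordinates $s_H$ and $(a_{H,n}/s_H,\,z_{H,n})_n$ identify the space
of $H$-th rows with the coarse cone on Milnor's infinite join of copies of
$H\bs G$.
The topologies agree at the cone point because
$0\leqslant a_{H,n}\leqslant s_H$.

For any $G$-map $\phi$ from $X$ to the space of arrays, we have
$G_x\leqslant G_{\phi(x)}$, and $G_{\phi(x)}$ fixes every row of $\phi(x)$.
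So $\phi$ is an isovariant map into $\EG$ if and only if
\begin{equation}\label{eq:row}
\text{for each $x\in X$, some nonzero row of $\phi(x)$ has isotropy group $G_x$.}
\end{equation}

\begin{lem}\label{lem:pullback}
For any metrizable $B$ and any map $f\colon B\to\BG$, the pullback
\[
f^*\EG:=\{(b,e)\in B\x\EG \mid f(b)=\pi(e)\}
\]
is a proper $G$-space over $B$.
\end{lem}

\begin{proof}
The real functions $s_H$ and $a_{H,n}\cdot u(z_{H,n})$, for maps
$u\colon H\bs G\to I$, separate arrays and generate their topology.
So $\EG$ is Tikhonov.
Given $e\in\EG$, choose a position whose weight $a$ and label $z$ satisfy
$a(e)>\varepsilon>0$.
Put $N:=\{a>\varepsilon\}\cap z\inv K$, with $K$ a compact neighborhood of
$z(e)$.
Let $e'\in\EG$.
If $a(e')=0$, then $N':=\{a<\varepsilon\}$ meets no translate of $N$.
Otherwise put $N':=z\inv K'$, with $K'$ a compact neighborhood of $z(e')$.
Then $Ng\cap N'\neq\emptyset$ implies $g\in L\inv L'$, where $L,L'\subseteq G$
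are the preimages of $K,K'$.
These are compact, since $H$ is.
So $\EG$ is proper, and hence so is the pullback.
Its projection to $B$ is an open surjection, because $\pi$ is one.
\end{proof}

\section{The universal property: existence}

First we arrange the charts into countably many discrete families.
Such use of a $\sigma$-discrete base is familiar from Kowalsky's embedding
theorem \cite[\S4.4]{Engelking}.

\begin{lem}\label{lem:atlas}
Let $X$ be a proper $G$-space over a metrizable space $B$, with isotropy groups
conjugate to members of $\cF$.
There are discrete families $\cU_1,\cU_2,\dots$ of open subsets of $B$, and for
each of their members $U$ a chart $r_U\colon X|U\to H_U\bs G$ with
$H_U\in\cF$, such that at every $x\in X$ some $r_U$ is exact.
\end{lem}

\begin{proof}
Let $\bigcup_n\cB_n$ be a base of $B$ with each $\cB_n$ discrete.
Let $\cU_n$ consist of the nonempty $U\in\cB_n$ such that $X|U$ has a $G$-map to
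$H\bs G$ for some $H\in\cF$.
For each such $U$, choose $r_U$ with $H_U$ of least possible size.
Given $x$, Theorem~\ref{thm:slice} provides such a $U\ni p(x)$ with
$|H_U|\leqslant|G_x|$.
Since $G_{r_U(x)}$ contains $G_x$ and is conjugate to $H_U$, it equals $G_x$ by
\eqref{eq:size}.
\end{proof}

\begin{thm}\label{thm:exist}
For $X$ as in Lemma~\ref{lem:atlas}, there is an isovariant map $X\to\EG$.
\end{thm}

The truncation of weights below is a trick of M.~Mather; see
\cite[Appendix~2]{DoldBook}.

\begin{proof}
Let $U_{H,n}$ be the union of the $U\in\cU_n$ with $H_U=H$.
These are disjoint, so their charts form a single $G$-map
$z_{H,n}\colon X|U_{H,n}\to H\bs G$.
Fix a metric $d$ on $B$, with $d(b,\emptyset)=\infty$, and define
\[
w_{H,n}(b):=\min\{2^{-n},\,d(b,B-U_{H,n})\},\qquad
a_{H,n}:=\max\Bigl\{0,\ w_{H,n}-\tfrac12\sup_m w_{H,m}\Bigr\}.
\]
As $w_{H,n}\leqslant2^{-n}$, the supremum, the $a_{H,n}$ and the sum
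$\sum_n a_{H,n}\leqslant1$ are continuous.
The function $a_{H,n}$ vanishes off $U_{H,n}$.
At a point of $\bigcup_n U_{H,n}$ the supremum is positive, so $a_{H,n}>0$ for
at least one $n$ and for only finitely many.
Thus the weights $a_{H,n}(p(x))$ and the labels $z_{H,n}(x)$ define a $G$-map
$\phi$ from $X$ to the arrays.

Given $x$, let $r_U$ be exact at $x$, and put $H:=H_U$.
Row $H$ of $\phi(x)$ is nonzero.
The isotropy group of each of its labels contains $G_x$ and has size
$|H|=|G_x|$, so it equals $G_x$.
This verifies \eqref{eq:row}.
\end{proof}

The same charts show that the total spaces are automatically metrizable.

\begin{prop}\label{prop:metrizable}
A proper $G$-space $X$ over a metrizable space $B$ is metrizable.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:atlas} to the set of all compact subgroups.
Let $\bigcup_m\cB_m$ be a base of $B$, and $\bigcup_k\cO_{U,k}$ a base of the
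metrizable manifold $H_U\bs G$, with all $\cB_m$ and $\cO_{U,k}$ discrete.
For fixed $m,n,k$, consider the sets
\[
p\inv V\cap r_U\inv O\qquad
(V\in\cB_m,\quad \overline V\subseteq U\in\cU_n,\quad O\in\cO_{U,k}).
\]
They form a discrete family: near any $x$ at most one pair $(V,U)$ contributes,
we may assume that $p(x)\in\overline V$, and then $r_U$ is defined and
continuous near $x$.
By Lemma~\ref{lem:base}, these countably many families make up a base of $X$.
So Bing's theorem applies.
\end{proof}

\section{The universal property: uniqueness}

For free actions, the following argument is the even--odd trick of
\cite[4:12.4]{Husemoller}; for equivariant homotopies and families of
subgroups, see \cite[I:6.6]{tomDieck}.
The point here is that it also respects \eqref{eq:row}.

\begin{thm}\label{thm:homotopy}
For any $G$-space $X$, any two isovariant maps $\phi,\psi\colon X\to\EG$ are
joined by an isovariant homotopy $X\x I\to\EG$.
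\end{thm}

\begin{proof}
Let $\sigma$ be either $n\mapsto2n$ or $n\mapsto2n+1$.
Choose maps $\lambda_n\colon I\to I$ with $\lambda_n(t)=0$ for
$t\leqslant\frac1{n+1}$ and $\lambda_n(t)=1$ for $t\geqslant\frac1n$.
Deform every row of every array as follows.
At time $t$, the entry with weight $a_n$ and label $z_n$ leaves weight
$(1-\lambda_n(t))a_n$ in column $n$ and puts weight $\lambda_n(t)a_n$ in column
$\sigma(n)$, both with label $z_n$.

Labels never collide.
Indeed, column $m=\sigma(n)$ retains its own entry only when $t<\frac1m$, and it
receives that of column $n$ only when $t>\frac1{n+1}\geqslant\frac1m$.
So each new weight is a sum of at most two continuous terms, which are positive
on disjoint open sets, and on each of these sets the new label is an old label.
The sum of each row and its set of labels do not change.
Therefore this is an isovariant homotopy $\EG\x I\to\EG$.
It starts at the identity and ends with all weight in the columns $\sigma(n)$.

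Hence we may assume that $\phi$ uses only even columns and $\psi$ only odd ones.
Define
\[
\Phi(x,t):=(1-t)\,\phi(x)+t\,\psi(x),
\]
meaning that weights are rescaled and labels are kept.
The weights, row sums and labels are continuous, so $\Phi$ is a $G$-map to the
arrays, and $G_x$ fixes all labels of $\Phi(x,t)$.
For $t<1$, each row of $\Phi(x,t)$ contains the labels of the same row of
$\phi(x)$.
So a row that verifies \eqref{eq:row} for $\phi(x)$ also does so for
$\Phi(x,t)$.
For $t=1$ we have $\Phi(x,1)=\psi(x)$.
\end{proof}

\section{The classifying property}

Let $J$ be a compact interval.
Call a $G$-space over $B\x J$ a \textbf{cylinder} if it is isomorphic to
$Y\x J$ for some $G$-space $Y$ over $B$.
For a proper $G$-space $X$ over $B\x I$, a \textbf{collapse} is an isovariant
map $\rho\colon X\to X|(B\x0)$ that covers $(b,t)\mapsto(b,0)$.
A cylinder has a collapse.
Conversely, a collapse and the $I$-coordinate give an isovariant map
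$X\to(X|(B\x0))\x I$, so $X$ is a cylinder by Corollary~\ref{cor:iso}.
A \textbf{box} around a point of $B\x I$ is a neighborhood $U\x J$ with $U$
open and $J$ a compact interval.

The next lemma is proved as it is for bundles \cite[4:9]{Husemoller}.

\begin{lem}\label{lem:glue}
Let $X$ be a proper $G$-space over $B\x I$, with $B$ metrizable.
If $X$ is a cylinder over some box around each point, then $X$ is a cylinder.
\end{lem}

\begin{proof}
By compactness of $I$, each $b\in B$ has an open neighborhood $U$ and a
subdivision $0=t_0<\dots<t_k=1$ such that $X$ is a cylinder over each
$U\x[t_{j-1},t_j]$.
Consecutive cylinders paste along their common end.
So $X$ is a cylinder over $U\x I$.

Choose a locally finite partition of unity $(u_i)$ on $B$, with the support of
each $u_i$ inside such a set $U_i$.
Over $U_i\x I$, in cylinder coordinates with $y$ lying over $b$, put
\[
h_i(y,t):=\bigl(y,\ \max\{0,\,t-u_i(b)\}\bigr).
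\]
Extended by the identity, $h_i$ is an isovariant map $X\to X$ that preserves
the $B$-coordinate.
Compose all the $h_i$ in some fixed linear order.
Locally over $B$ only finitely many of them differ from the identity, so the
composite is a well-defined isovariant map.
It lowers $t$ to $\max\{0,\,t-\sum_i u_i(b)\}=0$, so it is a collapse.
\end{proof}

The idea of deleting the fixed set of a slice and inducting comes from Palais
\cite[\S2.4]{Palais60} and Bredon \cite[II:7.1]{Bredon}.
We assume constant size, and not constant orbit type, because this hypothesis
passes directly to slices.

\begin{thm}[covering homotopy]\label{thm:product}
Let $X$ be a proper $G$-space over $B\x I$, with $B$ metrizable.
Suppose the size of the isotropy groups is constant over each segment $b\x I$.
Then $X$ is a cylinder.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:glue}, it suffices to show that $X$ is a cylinder over a box
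around $p(x)$, for each $x\in X$.
We prove this by induction on the size of $H:=G_x$, for all $G$, $B$, $X$ and
$x$ at once.
After passing to a box and rescaling its interval, Theorem~\ref{thm:slice}
gives a $G$-map $r\colon X\to H\bs G$.
We shall construct a collapse of $X$.

Let $S$ be the preimage under $r$ of the trivial coset.
The map
\[
\mu\colon S\x G\to X,\qquad (s,g)\mapsto sg,
\]
is an open surjection.
Indeed, $(s,g)\mapsto(sg,g)$ identifies it with the pullback along $r$ of the
open surjection $G\to H\bs G$.
For $s\in S$, we have $sg\in S$ if and only if $g\in H$; in particular
$H_s=G_s$.
For $W$ open in $S$, the set $p(W)=p\mu(W\x G)$ is open.
Thus $S$ is a proper $H$-space over $B\x I$, and it satisfies the hypothesis on
sizes.

By \eqref{eq:size}, the nonfixed points of $S$ are those with $|H_s|<|H|$.
They form an open set, which therefore equals $S|(V\x I)$ for some open
$V\subseteq B$.
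By the induction hypothesis and Lemma~\ref{lem:glue}, the $H$-space $S|(V\x I)$
has a collapse $\rho$.
For $b\notin V$, there is exactly one point of $S$ over each $(b,t)$, and it is
fixed.
Extend $\rho$ by sending that point to the one over $(b,0)$.

This extension is continuous at each fixed point $s$.
Indeed, the constant map $S\to H\bs H$ is a chart exact at $\rho(s)$.
So by Lemma~\ref{lem:base} the preimages of open subsets of $B\x I$ give a
neighborhood base at $\rho(s)$, and $p\rho$ is continuous.
Hence $\rho$ is a collapse of $S$.

Finally, $sg\mapsto\rho(s)g$ is well defined on $X$ because $\rho$ is
$H$-equivariant.
It is continuous because $\mu$ is an open surjection, and it is isovariant
because $G_{\rho(s)}=H_{\rho(s)}=H_s=G_s$.
So it is a collapse of $X$.
\end{proof}

We can now state and prove the classification.
Suppose that no two members of $\cF$ are conjugate, and that $B$ is partitioned
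into strata $B_{(H)}$ for $H\in\cF$.
(In \cite{Khan} the strata come from a filtration of $B$; the proof uses only
the partition.)
A $G$-space over $B$ is \textbf{stratified} if its orbits over $B_{(H)}$ have
type $(H)$, that is, have isotropy groups conjugate to $H$.
A map $B\to\BG$ is \textbf{stratified} if it sends $B_{(H)}$ to orbits of type
$(H)$.
A \textbf{stratified homotopy} is a homotopy through such maps.

\begin{thm}[Khan]\label{thm:main}
Let $G$ be any Lie group, $\cF$ any set of pairwise nonconjugate compact
subgroups, and $B$ any metrizable space with strata indexed by $\cF$.
Then $f\mapsto f^*\EG$ induces a bijection from the stratified-homotopy classes
of stratified maps $B\to\BG$ to the isomorphism classes of stratified
metrizable proper $G$-spaces over $B$.
\end{thm}

\begin{proof}
\emph{It is well defined.}
By Lemma~\ref{lem:pullback} and Proposition~\ref{prop:metrizable}, $f^*\EG$ is a
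metrizable proper $G$-space over $B$.
It is stratified, because its projection to $\EG$ is isovariant.
If $h$ is a stratified homotopy from $f$ to $f'$, then $h^*\EG$ is a cylinder by
Lemma~\ref{lem:pullback} and Theorem~\ref{thm:product}.
So its two ends $f^*\EG$ and $f'^*\EG$ are isomorphic.

\emph{It is surjective.}
Given $X$, Theorem~\ref{thm:exist} provides an isovariant map
$\phi\colon X\to\EG$.
This induces a stratified map $f\colon B\to\BG$, and
$(p,\phi)\colon X\to f^*\EG$ is an isomorphism by Corollary~\ref{cor:iso}.

\emph{It is injective.}
If $X$ is isomorphic to both $f^*\EG$ and $f'^*\EG$, then the projections give
isovariant maps $X\to\EG$ that cover $f$ and $f'$.
Theorem~\ref{thm:homotopy} joins them by an isovariant homotopy.
As $X\x I\to B\x I$ is an open surjection, this descends to a stratified
homotopy from $f$ to $f'$.
\end{proof}

\appendix
\section{Pullbacks for topological groups}

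Here $G$ is any topological group, $\cF$ is any set of subgroups, and $\kappa$
is a cardinal.
To $\bigsqcup_{H\in\cF}H\bs G$ adjoin a fixed point $0$ whose only neighborhood
is the whole space.
Khan's generalization $E^\kappa_\cF G$ of Segal's model is the $\kappa$-th power
of this space, with the zero sequence removed.
Its subspace $\mathscr{E}^\kappa_\cF G$ consists of the points that have the same
isotropy group as one of their coordinates.

Suppose $X$ is covered by $\kappa$ open tubes $T_i\cong S_i\x_{H_i}G$ with
$H_i\in\cF$, and that each $x$ lies in a tube with $H_i$ conjugate to $G_x$.
Theorem~2.1 of \cite{Khan} asserts that $X$ is then a pullback of
$\mathscr{E}^\kappa_\cF G$, and it makes a similar assertion for approximate
covers and $E^\kappa_\cF G$.
Both fail in this generality.

\begin{exm}
Let $G=(0,\infty)$ act on $X=[0,\infty)$ by multiplication, and let
$\cF=\{1,G\}$.
The tubes $X=X\x_GG$ and $X-\{0\}\cong G$ form a cover of the required kind.
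Each coordinate of a fixed point of $E^\kappa_\cF G$ is either $0$ or the
isolated point $G\bs G$.
So every fixed point of $E^\kappa_\cF G$, and hence of any pullback, has a base
of invariant neighborhoods.
But the only invariant neighborhood of $0$ in $X$ is $X$ itself.
\end{exm}

For compact isotropy, the proof of Lemma~\ref{lem:base} repairs the statement.
Write $r_i\colon T_i\to H_i\bs G$ for the projection of a tube.

\begin{prop}
Let $X$ be a $G$-space with closed compact isotropy groups, covered by $\kappa$
open tubes $T_i$ with $H_i\in\cF$.
Suppose that for each $x$ and each neighborhood $P$ of $G_x$, there is
$T_i\ni x$ with $G_{r_i(x)}\subseteq P$.
Then $X$ is a pullback of $E^\kappa_\cF G$.
If one can always take $G_{r_i(x)}=G_x$, it is a pullback of
$\mathscr{E}^\kappa_\cF G$.
\end{prop}

\begin{proof}
As in \cite{Khan}, the $r_i$, extended by $0$, form a $G$-map
$\phi\colon X\to E^\kappa_\cF G$.
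In the second case it lands in $\mathscr{E}^\kappa_\cF G$.
It is isovariant, since the closed subgroup $G_x$ is the intersection of its
neighborhoods.
So $(p,\phi)$ is a continuous bijection onto the pullback along $\phi/G$.

Given a neighborhood $N$ of $x$, choose $W$ and $Q$ as in Lemma~\ref{lem:base},
but with $WQG_xQQ\subseteq N$.
Then choose $r=r_i$ with $G_{r(x)}\subseteq G_xQ$, and define $O$ and $V$ as
there.
Since $QG_{r(x)}Q\subseteq QG_xQQ$, the same computation gives
$x\in p\inv V\cap r\inv O\subseteq N$.
This set is the preimage of an open subset of the pullback, so the inverse of
$(p,\phi)$ is continuous.
\end{proof}

\end{document}
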